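\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\osc{osc}
\newcommand{\R}{\mathrm{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[Extension and convergence of the Chern-Calabi flow]{A short proof of the
extension and convergence theorem for the Chern-Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen introduced a Calabi-type flow on a class of compact Hermitian manifolds
with vanishing first Bott-Chern class. She proved that it continues while the
Chern scalar curvature is bounded, and that it converges to a Chern-Ricci-flat
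metric if the bound is uniform in time. We give a simpler proof. The volume
ratio is bounded by the ordinary maximum principle and a logarithmic oscillation
estimate, no gradient estimate for the potential is needed, and the derivatives
of torsion in the Bochner formula are removed by integration by parts. The proof
also shows that the convergence is exponential.
\end{abstract}
\maketitle

\section{Introduction}

The Calabi flow \cite{Ca} deforms a K\"ahler metric inside its cohomology class
by
\[
\frac{\partial\omega}{\partial t}=\ddb\,\R,
\]
where $\R$ is the scalar curvature. Chen-He \cite{CH} showed that a solution can
be continued while its Ricci curvature is bounded, and Chen-Cheng
\cite{CC1,CC2} showed that a bound on $\R$ suffices. According to two recent
preprints, the flow exists for all time on K\"ahler surfaces \cite{CLWZ}, while
on $\mathbb{CP}^{10}$ the scalar curvature can blow up in finite time \cite{OA}.

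Shen \cite{Sh2} defined a Hermitian version of the flow. Let $(X,\omega_0)$ be a
compact connected Hermitian manifold of complex dimension $n$ such that
\begin{equation}\label{hyp}
c_1^{\mathrm{BC}}(X)=0,\qquad
\partial\bar\partial\omega_0=0,\qquad \partial\bar\partial\omega_0^2=0 .
\end{equation}
The first condition says that the Chern-Ricci form is $\Ric(\omega_0)=\ddb F$
for a smooth function $F$. We choose $F$ so that $\Omega=e^F\omega_0^n$ has
total mass $V=\int_X\omega_0^n$. Let $\HH$ be the set of
$\varphi\in C^\infty(X,\mathbb R)$ with
$\omega_\varphi=\omega_0+\ddb\varphi>0$, and for $\varphi\in\HH$ put
\[
u=\log\frac{\omega_\varphi^n}{\Omega},\qquad
\E(\varphi)=\frac1V\int_X u\,\omega_\varphi^n .
\]
Up to an additive constant, $\E$ is the Mabuchi energy of Tosatti-Weinkove
\cite{TW13}. Its gradient flow is the \emph{Chern-Calabi flow}
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=\R+2\Ree\langle\theta,\partial u\rangle,
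\qquad \varphi(0)=0,
\end{equation}
where the Chern scalar curvature $\R$, the trace $\theta$ of the torsion and the
inner product are those of $\omega_\varphi$. We give a new proof of the main
theorem of \cite{Sh2}, and add a rate of convergence.

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $\varphi(t)$, $0\le t<t_*$, be the maximal smooth
solution of \eqref{flow}.
\begin{enumerate}
\item[(i)] If $t_*<\infty$, then $\R$ is unbounded on $X\times[0,t_*)$.
\item[(ii)] If $t_*=\infty$ and $\R$ is bounded on $X\times[0,\infty)$, then
$\varphi(t)$ converges to some $\varphi_\infty\in\HH$, exponentially fast in
every $C^k$ norm. The metric $\omega_{\varphi_\infty}$ is the unique
Chern-Ricci-flat metric in the $\partial\bar\partial$-class of $\omega_0$.
\end{enumerate}
\end{thm}

The difficulty is to bound $\omega_\varphi$ in terms of $\sup|\R|$ and $\E$. The
original proof adapts Chen-Cheng's method in four stages. The first three are
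taken from \cite{Sh1}: bounds on $u$ and $\varphi$, a gradient estimate for
$\varphi$, and $L^p$ bounds on $\tau=\tr_{\omega_0}\omega_\varphi$. The fourth
is a Bochner computation followed by Moser iteration. For K\"ahler metrics, with
no assumption on $c_1$, other proofs of the Chen-Cheng estimates have been given
by Deruelle-Di Nezza \cite{DD}, using pluripotential theory, and recently by Liu
\cite{Liu}. Liu combines relative entropy estimates with a logarithmic Sobolev
inequality for the unknown metric, exponential integrability of the gradient of
the log volume ratio, and a refined Chern-Lu inequality that relies on the
K\"ahler symmetries. We know of no Hermitian version of either argument, and we
need none of these tools.

Our proof rests on three simplifications.

\emph{The volume ratio.} The oscillation of a potential grows at most like the
logarithm of the supremum of its Monge-Amp\`ere density (Lemma \ref{osc}). The
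ordinary maximum principle then gives $\sup|u|\le C+\frac12\sup|u|$. This
replaces the localized Alexandrov estimate for the linearized operator, the
$L^q$ bound on $e^u$ and the $L^q$ theory of the Monge-Amp\`ere equation that
are used in \cite{Sh1}.

\emph{The trace.} After an integration by parts, all error terms in the
inequality for $\Delta\log\tau$ are absorbed by the exponential of the single
function $\frac12u^2-\varphi$ (Lemma \ref{Lp}). The gradient estimate for
$\varphi$ is no longer needed.

\emph{The torsion.} In \cite{Sh2} the derivatives of torsion in the Bochner
formula are expanded into third derivatives of $\varphi$, and then absorbed by
means of a two-parameter weight and a high power of $\tau$. We integrate them by
parts instead. With the plain weight $e^{u/2}$, the second derivatives of $u$
that result are exactly those whose squares occur in the Bochner formula (Lemma
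\ref{bochner}). No third derivatives of $\varphi$ are left to absorb.

Several ingredients come from earlier work. The auxiliary Monge-Amp\`ere
equation, the quantity $e^{u/2}|\partial u|^2$ and the passage from $L^p$ to
$L^\infty$ by iteration are due to Chen-Cheng \cite{CC1,CC2}, who in the
K\"ahler case also obtained $L^p$ bounds without a gradient estimate. Lemma
\ref{osc} is B\l ocki's contact set argument \cite{Bl}, with exponential
integrability in place of an $L^1$ bound. The pointwise part of Lemma
\ref{trace} is Cherrier's form \cite{Ch} of the Aubin-Yau inequality.
Exponentiating a barrier to absorb torsion is a device of Guan-Li \cite{GL}, and
a linear combination of $u^2$ and $\varphi$ also serves as a barrier in
\cite{Liu}. Exponential decay is deduced from the Poincar\'e inequality, in the
spirit of \cite{Cao}.

The remaining sections are organized as follows.
\begin{itemize}
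\item Section 2 fixes notation and states the standard results that we quote.
\item Section 3 treats the monotonicity of $\E$, its minimizers and short-time
existence.
\item Section 4 contains the a priori estimates and the proof of Theorem
\ref{main}.
\end{itemize}

\section{Preliminaries}

We assume \eqref{hyp} throughout. Given $\varphi\in\HH$, write
$\omega=\omega_\varphi=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$, and let
$h_{i\bar j}$ be the components of $\omega_0$. Norms, the Chern connection
$\nabla$ and the Laplacian $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ refer
to $\omega$; a subscript $0$ indicates the same object for $\omega_0$. Indices
on a function denote partial derivatives. We abbreviate
\[
\int f=\frac1V\int_X f\,\omega^n ,
\]
and $\|\cdot\|_p$ is the corresponding $L^p$ norm.

With $\Gamma_{ij}^k=g^{k\bar l}\partial_ig_{j\bar l}$, the torsion, its trace
and the curvature are
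\[
T_{ij}^k=\Gamma_{ij}^k-\Gamma_{ji}^k,\qquad \theta_j=T^p_{pj},\qquad
R_{i\bar jk}{}^p=-\partial_{\bar j}\Gamma^p_{ik}.
\]
We lower indices with $g$. Note that
$T_{ij\bar k}=\partial_ih_{j\bar k}-\partial_jh_{i\bar k}$ does not depend on
$\varphi$. For a $(1,0)$-form $a$, the definitions give
\begin{equation}\label{comm}
[\nabla_{\bar j},\nabla_i]a_k=R_{i\bar jk}{}^pa_p,\qquad
R_{i\bar jk\bar l}-R_{k\bar ji\bar l}=\nabla_{\bar j}T_{ki\bar l},\qquad
\overline{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}.
\end{equation}
By the choice of $F$,
\begin{equation}\label{ric}
g^{k\bar l}R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}\log\det g
=-u_{i\bar j},\qquad \Delta u=-\R .
\end{equation}
For a $(1,0)$ vector field $Z$ we have
$(\nabla_iZ^i-\theta_iZ^i)\det g=\partial_i(Z^i\det g)$, and therefore
\begin{equation}\label{div}
\int\nabla_iZ^i=\int\theta_iZ^i .
\end{equation}

\begin{lemma}\label{gaud}
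We have $\int_X\omega^n=V$. For smooth $f:X\to\mathbb R$ and $\chi$ smooth on
the range of $f$,
\begin{equation}\label{parts}
\int\Delta f=0,\qquad \int\chi(f)\Delta f=-\int\chi'(f)|\partial f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hyp}, both $\partial\bar\partial\omega_0$ and
$\partial\omega_0\wedge\bar\partial\omega_0$ vanish. Since $d\omega=d\omega_0$,
the same holds for $\omega$, so $\partial\bar\partial\omega^{n-1}=0$. Stokes'
theorem gives $\int\Delta f=0$. Applying this to a primitive of $\chi$ composed
with $f$ gives the second identity. Applying it to the metrics
$\omega_{s\varphi}$, $0\le s\le1$, with $f=\varphi$ gives
$\frac{d}{ds}\int_X\omega_{s\varphi}^n=0$.
\end{proof}

In particular $\int1=\int e^{-u}=1$.

Apart from short-time existence and textbook linear theory, we quote three
results. All three are also used in the original proof.

\begin{enumerate}
\item[(A)] \emph{Every smooth positive volume form of total mass $V$ equals
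$\omega_\psi^n$ for some $\psi\in\HH$.} Tosatti-Weinkove \cite{TW10} solve this
equation up to a constant factor, and the factor is $1$ by Lemma \ref{gaud}.

\item[(B)] \emph{There are $a,C>0$ such that
$\int_Xe^{-a\psi}\omega_0^n\le C$ for all $\psi\in\HH$ with $\sup\psi=0$.} This
is the H\"ormander-Tian estimate \cite[Theorem 4.4.5]{Ho}, \cite{Ti}; see
\cite[Proposition 1]{Sh1} for Hermitian $\omega_0$.

\item[(C)] \emph{Suppose that $\psi\in\HH$, that $\omega_\psi^n=e^f\omega_0^n$,
and that $|\psi|$, $\Delta_0\psi$ and $\|f\|_{C^1}$ are at most $L$. Then
$\|\psi\|_{C^{2,\beta}}\le C$, where $\beta\in(0,1)$ and $C$ depend only on
$(X,\omega_0)$ and $L$.} This is the Evans-Krylov type estimate of
\cite[Theorem 1.1]{TWWY}.
\end{enumerate}

The linear theory consists of the elliptic $W^{2,p}$ and Schauder estimates
\cite{GT} and the following interior parabolic Schauder estimate \cite{Si,So}.
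Suppose that $\partial_tw+A^{abcd}\partial_a\partial_b\partial_c\partial_dw=f$
on a cylinder, that $A^{abcd}\xi_a\xi_b\xi_c\xi_d\ge c|\xi|^4$, and that $w$,
$A$ and $f$ are bounded in $C^{\alpha,\alpha/4}$. Then the spatial derivatives
of $w$ of order at most four are bounded in $C^{\alpha,\alpha/4}$ on any smaller
cylinder with the same final time.

\section{Properties of the flow}

The facts in this section are essentially those of \cite[Section 3]{Sh2}. We
include short proofs.

\begin{lemma}\label{mono}
Along \eqref{flow}, for every smooth real function $f$ on $X$,
\begin{equation}\label{weak}
\int f\dot\varphi=-\int u\,\Delta f .
\end{equation}
Consequently $\frac{d}{dt}\E=-\int\dot\varphi^2$.
\end{lemma}

\begin{proof}
Use \eqref{div} with $Z^i=fg^{i\bar j}u_{\bar j}$, and then $\int\Delta(fu)=0$:
\[
\int 2f\Ree\langle\theta,\partial u\rangle
=\int\big(2f\Delta u+2\Ree\langle\partial f,\partial u\rangle\big)
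=\int(f\Delta u-u\Delta f).
\]
Adding $\int f\R=-\int f\Delta u$ gives \eqref{weak}. Since
$\dot u=\Delta\dot\varphi$ and $\partial_t\omega^n=\Delta\dot\varphi\,\omega^n$,
we obtain $\frac{d}{dt}\E=\int(1+u)\Delta\dot\varphi=-\int\dot\varphi^2$.
\end{proof}

\begin{lemma}\label{flat}
We have $\E(\varphi)\ge0$, with equality if and only if $\omega_\varphi$ is
Chern-Ricci-flat. There is at most one such metric.
\end{lemma}

\begin{proof}
Since $\E=\int(e^{-u}-1+u)$, we have $\E\ge0$, with equality exactly when $u=0$.
By \eqref{ric}, $\omega$ is Chern-Ricci-flat exactly when $u$ is constant, and
the constant is $0$ because $\int e^{-u}=1$. If $\omega$ and $\omega_\psi$ are
both Chern-Ricci-flat, they therefore have the same volume form. The
arithmetic-geometric mean inequality gives
$\Delta(\psi-\varphi)=\tr_\omega\omega_\psi-n\ge0$, so $\psi-\varphi$ is
constant.
\end{proof}

\begin{lemma}\label{short}
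For any initial value in $\HH$, the equation in \eqref{flow} has a unique smooth
solution for a short time.
\end{lemma}

\begin{proof}
In local coordinates the equation reads
\begin{equation}\label{local}
\dot\varphi+g^{i\bar j}g^{k\bar l}\varphi_{i\bar jk\bar l}
=b(z,D^2\varphi,D^3\varphi),
\end{equation}
where $b$ is smooth on the set where $g>0$. In real coordinates the leading
coefficient has the form $E^{ab}E^{cd}$ with $E$ positive definite. Quasilinear
equations of this form on closed manifolds have unique smooth short-time
solutions for smooth data \cite{MM}. To apply this result, modify $E$ and $b$
outside a neighborhood of the jets of the initial value so that they are defined
everywhere.
\end{proof}

\section{Proof of the main theorem}

The main step is an estimate for a single metric.

\begin{thm}\label{bounds}
Let $\varphi\in\HH$ satisfy $|\R|\le K$ and $\E(\varphi)\le K$, and let
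$0<\alpha<1$. Then
\[
C^{-1}\omega_0\le\omega_\varphi\le C\omega_0,\qquad
\|\varphi-\sup\varphi\|_{C^{3,\alpha}(X,\omega_0)}\le C,
\]
where $C$ depends only on $(X,\omega_0)$, $K$ and $\alpha$.
\end{thm}

Until this is proved, $\varphi$ is as in the statement and is normalized by
$\sup\varphi=0$. The letters $c,C$ denote positive constants with the stated
dependence, which may change between occurrences.

\begin{lemma}\label{osc}
If $\psi\in\HH$ and $\omega_\psi^n\le e^M\Omega$ with $M\ge0$, then
$\osc\psi\le C(1+M)$, where $C$ depends only on $(X,\omega_0)$.
\end{lemma}

\begin{proof}
Let $\sup\psi=0$ and $m=\min\psi$. Take a coordinate ball $\{|z|\le1\}$ centered
at a minimum point, on which $\delta\ddb|z|^2\le\omega_0\le C\ddb|z|^2$. By
compactness, $\delta>0$ and $C$ can be chosen independently of the point. Put
\[
f=\psi+\delta|z|^2,\qquad S=\{|z|<1:\ D^2f\ge0,\ \psi\le m+\delta\}.
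\]
We have $f(0)=m$, and $f\ge m+\delta$ on the boundary. So for
$\xi\in\mathbb R^{2n}$ with $|\xi|<\delta$, the function $f-\xi\cdot z$ has an
interior minimum of value at most $m$. The minimum point lies in $S$, and
$Df=\xi$ there. Thus $Df(S)$ contains a ball of radius $\delta$.

On $S$ we have $0\le\ddb f\le\omega_\psi$. Minkowski's determinant inequality,
applied to $D^2f$ and its conjugate by the complex structure, gives
\[
\det D^2f\le4^n(\det f_{i\bar j})^2\le Ce^{2M}\quad\text{on }S.
\]
By the area formula, $S$ has measure at least $ce^{-2M}$. Now (B) gives
$e^{-a(m+\delta)}e^{-2M}\le C$, which is the claim.
\end{proof}

\begin{lemma}\label{C0}
We have $|u|+|\varphi|\le C$.
\end{lemma}

\begin{proof}
Let $M=\max|u|$ and $I=\int\sqrt{1+u^2}$. Since $|u|\le u+e^{-u}$, we have
$1\le I\le K+2$. By (A) there is $\psi\in\HH$ with
\[
\omega_\psi^n=I^{-1}\sqrt{1+u^2}\;\omega^n .
\]
Both $\omega^n$ and $\omega_\psi^n$ are at most $e^{2M}\Omega$, so Lemma
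\ref{osc} gives $\osc\varphi+\osc\psi\le C_0(1+M)$. Set
$\varepsilon=1/(2C_0)$. For either choice of sign, let $x$ be a maximum point of
$\pm u+\varepsilon(\psi-\varphi)$. At $x$, the arithmetic-geometric mean
inequality gives
\[
0\ge\mp\R+\varepsilon(\tr_\omega\omega_\psi-n)
\ge-K+\varepsilon n\big((|u|/I)^{1/n}-1\big),
\]
so $|u(x)|\le C$. Hence, everywhere on $X$,
\[
\pm u\le|u(x)|+\varepsilon\osc(\psi-\varphi)\le C+\tfrac12(1+M).
\]
This bounds $M$, and with it $\osc\varphi$.
\end{proof}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ with respect to
$\omega_0$, and set
\[
\tau=\sum_i\lambda_i,\qquad \sigma=\sum_i\lambda_i^{-1},\qquad
Y=\sigma+|\partial u|^2 .
\]
By Lemma \ref{C0}, $\prod_i\lambda_i=e^{u+F}$ lies between $c$ and $C$. Together
with the fact that $T_{ij\bar k}$ is a fixed tensor, this gives
\begin{equation}\label{compare}
c\le\sigma\le C\tau^n,\qquad c\le\tau\le C\sigma^n,\qquad |T|^2\le C\sigma^3 .
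\end{equation}

\begin{lemma}\label{trace}
We have
\begin{align}
\Delta\tau&\ge\Delta_0u-C\sigma\tau,\label{t1}\\
\Delta\log\tau&\ge\tau^{-1}\Delta_0u-C\sigma
-C\sqrt\sigma\,|\partial\log\tau|,\label{t2}
\end{align}
and, for every smooth $\zeta\ge0$,
\begin{equation}\label{t3}
\int\zeta\,\Delta_0u\ge-C\int\tau\big(\sqrt Y\,|\partial\zeta|+Y\zeta\big).
\end{equation}
\end{lemma}

\begin{proof}
After a linear change of coordinates in a chart from a fixed finite atlas, we
may assume that $h_{i\bar j}=\delta_{ij}$ and
$g_{i\bar j}=\lambda_i\delta_{ij}$ at a given point, and that the first and
second derivatives of $h$ are $O(1)$. Since
$g_{i\bar j}=h_{i\bar j}+\varphi_{i\bar j}$, we have
$\partial_ig_{k\bar j}=\partial_kg_{i\bar j}+O(1)$ and
$\partial_i\partial_{\bar i}g_{k\bar k}
=\partial_k\partial_{\bar k}g_{i\bar i}+O(1)$. Differentiating
$\tau=h^{k\bar l}g_{k\bar l}$ and $\log\det g$ twice, we find
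\begin{align*}
\Delta\tau&=\sum_{i,k}\frac{\partial_k\partial_{\bar k}g_{i\bar i}}{\lambda_i}
-2\Ree\sum_{i,j,k}
\frac{\partial_kg_{i\bar j}\,\overline{\partial_ih_{k\bar j}}}{\lambda_i}
+O(\sigma\tau),\\
\Delta_0u&=\sum_{i,k}\frac{\partial_k\partial_{\bar k}g_{i\bar i}}{\lambda_i}
-\sum_{i,j,k}\frac{|\partial_kg_{i\bar j}|^2}{\lambda_i\lambda_j}.
\end{align*}
Subtract and complete the square:
\[
\Delta\tau=\Delta_0u+\sum_{i,j,k}\frac{|B_{ijk}|^2}{\lambda_i\lambda_j}
+O(\sigma\tau),\qquad
B_{ijk}=\partial_kg_{i\bar j}-\lambda_j\partial_ih_{k\bar j}.
\]
This proves \eqref{t1}. Next, $\sum_kB_{ikk}=\tau_i+O(1)$, so the Cauchy-Schwarz
inequality gives
\[
\sum_{i,k}\frac{|B_{ikk}|^2}{\lambda_i\lambda_k}
\ge\frac1\tau\sum_i\frac{|\tau_i+O(1)|^2}{\lambda_i}
\ge\frac{|\partial\tau|^2-C\sqrt\sigma\,|\partial\tau|}{\tau}.
\]
As $\Delta\log\tau=\tau^{-1}\Delta\tau-\tau^{-2}|\partial\tau|^2$ and
$\tau\ge c$, we obtain \eqref{t2}. Finally, since
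$\omega^n=e^{u+F}\omega_0^n$, formula \eqref{div} for the metric $\omega_0$
gives
\[
\int\zeta\,\Delta_0u=-\int\big\langle\partial\zeta
+\zeta(\partial u+\partial F-\theta_0),\,\partial u\big\rangle_0 .
\]
Every $(1,0)$-form $a$ satisfies $|a|_0^2\le\tau|a|^2$ and
$|a|^2\le\sigma|a|_0^2$, and \eqref{t3} follows.
\end{proof}

\begin{lemma}\label{Lp}
For every $p\ge1$ we have $\|\tau\|_p\le C_p$.
\end{lemma}

\begin{proof}
The function $v=\frac12u^2-\varphi$ satisfies $0\le v\le C$ and
$\Delta v=Y-u\R-n\ge Y-C$. Hence, for a constant $A>0$ to be chosen,
\begin{equation}\label{barrier}
\Delta e^{Av}\ge A^2e^{Av}|\partial v|^2+Ae^{Av}(Y-C).
\end{equation}
Put $w=\log\tau+e^{Av}$ and $\eta=e^{pw}$. We use \eqref{t2}, then \eqref{t3}
with $\zeta=\eta/\tau$, and the bound
$|\partial\log\tau|\le|\partial w|+Ae^{Av}|\partial v|$. With Young's
inequality, this gives
\begin{align*}
\int\eta\,\Delta\log\tau
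&\ge-C\int\eta\,\big(p\sqrt Y|\partial w|+Ae^{Av}\sqrt Y|\partial v|+Y\big)\\
&\ge-\int\eta\,\big(p|\partial w|^2+A^2e^{Av}|\partial v|^2+C_1pe^{Av}Y\big),
\end{align*}
where $C_1$ is independent of $A$ and $p$. Add the integral of \eqref{barrier}
against $\eta$. By \eqref{parts}, the left side becomes
$\int\eta\Delta w=-p\int\eta|\partial w|^2$. The terms in $\partial w$ and
$\partial v$ cancel, leaving
\[
(A-C_1p)\int\eta e^{Av}Y\le CA\int\eta e^{Av}.
\]
Take $A=C_1p+1$. The ratio $\eta e^{Av}/\tau^p$ lies between $1$ and $C_p$, and
$Y\ge c\tau^{1/n}$ by \eqref{compare}. So $\int\tau^{p+1/n}\le C_p\int\tau^p$,
and H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{bochner}
Let $P=e^{u/2}|\partial u|^2$. For every smooth $\eta\ge0$,
\[
\int\eta\,\Delta P\ge-C\int(1+|T|^2)(1+P)(\eta+|\partial\eta|).
\]
\end{lemma}

\begin{proof}
We write tensors in a unitary frame for $\omega$ and sum over repeated indices.
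The definition of $T$ gives
$\nabla_i\nabla_{\bar i}u_k=(\Delta u)_k+T^p_{ki}u_{p\bar i}$. With the first
identity in \eqref{comm}, this yields
\[
\Delta|\partial u|^2=|\nabla_iu_k|^2+|u_{i\bar k}|^2
+2\Ree\big((\Delta u)_ku_{\bar k}+T^p_{ki}u_{p\bar i}u_{\bar k}\big)
+R_{i\bar ik\bar l}u_lu_{\bar k}.
\]
The other two identities in \eqref{comm}, together with \eqref{ric}, give
\[
R_{i\bar ik\bar l}=-u_{k\bar l}+\nabla_{\bar i}T_{ki\bar l}
+\nabla_k\overline{T_{li\bar i}} .
\]
By the product rule,
\[
e^{-u/2}\Delta P=\Delta|\partial u|^2+\Ree(u_{\bar i}u_{\bar k}\nabla_iu_k)
+u_{k\bar l}u_lu_{\bar k}+\tfrac14|\partial u|^4
+\tfrac12|\partial u|^2\Delta u .
\]
When we combine these, the two terms $u_{k\bar l}u_lu_{\bar k}$ cancel. Set
$H_{ik}=\nabla_iu_k+\frac12u_iu_k$ and $G=(|H_{ik}|^2+|u_{i\bar k}|^2)^{1/2}$.
Then
\begin{equation}\label{boch}
\begin{split}
e^{-u/2}\Delta P={}&G^2-\tfrac12\R|\partial u|^2
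+2\Ree(T^p_{ki}u_{p\bar i}u_{\bar k})\\
&-2\Ree(u_{\bar k}\,\partial_k\R)
+\big(\nabla_{\bar i}T_{ki\bar l}+\nabla_k\overline{T_{li\bar i}}\big)
u_lu_{\bar k}.
\end{split}
\end{equation}
The first line of the right side is at least
$G^2-C|\partial u|^2-CG|T||\partial u|$.

Multiply \eqref{boch} by $\eta e^{u/2}$ and integrate. In the second line, move
the derivatives off $\R$ and $T$ by \eqref{div} and its complex conjugate. Each
derivative falls on $\eta$, or produces a factor $\theta$, or gives one of
\begin{align*}
\nabla_k(e^{u/2}u_{\bar k})&=e^{u/2}\big(\tfrac12|\partial u|^2-\R\big),\\
\nabla_i(e^{u/2}u_lu_{\bar k})&=e^{u/2}\big(H_{il}u_{\bar k}+u_lu_{i\bar k}\big)
\end{align*}
or their conjugates. The last tensor has norm at most $CG|\partial u|$. Hence
the two terms of the second line contribute, in absolute value, at most
\[
C\int\Big(\eta(1+|\partial u|^2)+(|\partial\eta|+\eta|T|)|\partial u|\Big)
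\quad\text{and}\quad
C\int|T|\Big(\eta G|\partial u|+(|\partial\eta|+\eta|T|)|\partial u|^2\Big).
\]
Since $CG|T||\partial u|\le e^{u/2}G^2+C'|T|^2|\partial u|^2$ and
$|\partial u|+|\partial u|^2\le C(1+P)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Let $Q=1+P+\tau$. By \eqref{compare} we have $1+|T|^2\le C\tau^{3n}$ and
$\tau(\sqrt Y+Y)\le C\tau^nQ$. Thus \eqref{t1}, \eqref{t3} and Lemma
\ref{bochner} give
\[
-\int\eta\,\Delta Q\le C\int\tau^{3n}Q\,(\eta+|\partial\eta|)
\]
for all smooth $\eta\ge0$. Take $\eta=Q^{p-1}$ with $p\ge2$. By \eqref{parts}
and Young's inequality,
\[
\int Q^{p-2}|\partial Q|^2\le C\int\tau^{6n}Q^p ,
\]
with $C$ independent of $p$. Also
$|\partial Q^p|_0\le p\sqrt\tau\,Q^{p-1}|\partial Q|
\le p(\tau Q^p+Q^{p-2}|\partial Q|^2)$.

Define $\kappa>1$ by $\kappa^2=2n/(2n-1)$. The measures $\omega^n$ and
$\omega_0^n$ are comparable, so we may use the Sobolev embedding
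$W^{1,1}\subset L^{\kappa^2}$ of the fixed metric $\omega_0$. Followed by
H\"older's inequality and Lemma \ref{Lp}, it gives
\[
\|Q^p\|_{\kappa^2}\le Cp\int\tau^{6n}Q^p\le Cp\,\|Q^p\|_\kappa .
\]
That is, $\|Q\|_{p\kappa^2}\le(Cp)^{1/p}\|Q\|_{p\kappa}$. Iterating with
$p=2\kappa^j$, $j\ge0$, we obtain
\[
\sup Q\le C\|Q\|_{2\kappa}
\le C(\sup Q)^{1-\frac1{2\kappa}}\|Q\|_1^{\frac1{2\kappa}} .
\]
Now $\|Q\|_1\le C$, by Lemma \ref{Lp} and the identity
$\int|\partial u|^2=\int u\R$. Hence $Q\le C$. By \eqref{compare} this gives
$C^{-1}\omega_0\le\omega\le C\omega_0$, and then $\|u\|_{C^1}\le C$.

By (C), $\varphi$ is bounded in $C^{2,\beta}$. The $W^{2,p}$ estimates for
$\Delta u=-\R$ then bound $u$ in $C^{1,\gamma}$ for every $\gamma<1$. For a real
coordinate derivative $D$ we have
\[
\Delta(D\varphi)=D(u+F+\log\det h)-g^{i\bar j}Dh_{i\bar j}.
\]
The Schauder estimates bound $\varphi$ in $C^{3,\beta}$ and, applied a second
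time, in $C^{3,\alpha}$.
\end{proof}

We return to the flow, so $\varphi$ is no longer normalized. As in \cite{CH},
the higher derivatives are controlled by parabolic smoothing.

\begin{lemma}\label{smooth}
Suppose that $\R$ is bounded on $X\times[0,t_*)$, and fix $t_0\in(0,t_*)$. Then
on $X\times[t_0,t_*)$ the metrics $\omega_{\varphi(t)}$ are uniformly equivalent
to $\omega_0$, and every spatial derivative of $\varphi$ of positive order is
bounded.
\end{lemma}

\begin{proof}
Since $\E$ is nonincreasing, Theorem \ref{bounds} applies at all times with the
same constant. In particular $|\dot\varphi|\le C$, by \eqref{flow}.
Interpolating between $C^0$ and $C^{3,\alpha}$, we get
\[
\|\varphi(t)-\varphi(s)\|_{C^3}\le C|t-s|^{\alpha/(3+\alpha)}
\le C|t-s|^{\alpha/4}\qquad\text{for }|t-s|\le1 .
\]
So on any time interval of length at most $1$, after subtracting a constant,
$\varphi$ and its spatial derivatives up to order three are uniformly bounded in
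$C^{\alpha,\alpha/4}$. Suppose that this holds up to order $k+3$, where $k\ge0$.
Differentiating \eqref{local} $k$ times in space gives a linear equation for
$D^k\varphi$ with the same leading coefficients, whose right side involves only
derivatives of order at most $k+3$. The parabolic Schauder estimate gives the
bound up to order $k+4$ on smaller cylinders. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\R$ is bounded on $X\times[0,t_*)$. By Lemma \ref{smooth} and
\eqref{local}, $\dot\varphi$ is bounded in every $C^k(X)$ for $t\ge t_0$. If
$t_*<\infty$, then $\varphi(t)$ converges smoothly to an element of $\HH$ as
$t\to t_*$, and Lemma \ref{short} continues the flow. The continued solution is
smooth across $t_*$, because \eqref{local} expresses all time derivatives
through spatial ones. This contradicts maximality and proves (i).

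Now let $t_*=\infty$, and put $f=u-\E$. This function is uniformly bounded and
$\int f=0$. Since $\int e^{-u}=1$,
\[
\E\le e^{\E}-1=\int(e^{-f}-1+f)\le C\int f^2 .
\]
The metrics are uniformly equivalent, so they satisfy a uniform Poincar\'e
inequality. Together with \eqref{parts} and \eqref{weak}, it gives
\[
\int f^2\le C\int|\partial u|^2=-C\int u\,\Delta f=C\int f\dot\varphi
\le C\|f\|_2\|\dot\varphi\|_2 .
\]
Therefore $\E\le C\int\dot\varphi^2=-C\frac{d}{dt}\E$, and so
$\E(\varphi(t))\le Ce^{-ct}$. For $t\le s\le t+1$ it follows that
\[
\|\varphi(s)-\varphi(t)\|^2_{L^2(\omega_0^n)}
\le C\int_t^{t+1}\|\dot\varphi\|_2^2\,dt'
\le C\E(\varphi(t))\le Ce^{-ct}.
\]
Summing over unit intervals shows that $\varphi(t)$ converges exponentially in
$L^2$ to a function $\varphi_\infty$. By Lemma \ref{smooth} and interpolation,
the convergence is exponential in every $C^k$, and $\varphi_\infty\in\HH$.
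Finally $\E(\varphi_\infty)=0$, so by Lemma \ref{flat} the metric
$\omega_{\varphi_\infty}$ is the unique Chern-Ricci-flat metric in the class.
\end{proof}

\end{document}
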